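\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=30mm,bottom=30mm,left=35mm,right=35mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A short proof of the central limit theorem\\ for renewal binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zamparo's central limit theorem for general
observables of a stationary renewal binary sequence, under the original
hypotheses. The proof consists of two recursions. The first bounds the
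distance to equilibrium by half an average of its earlier values, and
shows that an aperiodic waiting time with finite second moment yields
summable mixing coefficients. The second describes how the
characteristic function of a partial sum changes when one term is
added, and produces the Gaussian limit together with its variance.
Beyond basic measure theory, we use only the qualitative convergence
theorem for Markov chains and L\'evy's continuity theorem.
\end{abstract}

\section{Introduction}

Marking the epochs of a renewal process with the symbol 1, and all
other times with 0, is a simple way to build a binary time series with
slowly decaying correlations. Zamparo \cite{Z} developed this
construction into a model for dependent binary data. To compare the
model with observations one needs error bars for time averages, and
these come from what we regard as the main theorem of \cite{Z}
(Theorem 4.3 there, with Lemma 4.2). It says that if the waiting time is
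aperiodic with finite second moment, then the strong mixing
coefficients are summable, and that under this summability the time
averages of a large class of bounded observables have Gaussian
fluctuations. The observables may depend on infinitely many symbols.

Two routes to the summability are available. The analytic route of
\cite{Z} derives an exact formula for the covariance of two
observables, bounds the mixing coefficients by first and second
differences of the autocovariance, and controls these differences with
Wiener's lemma on absolutely convergent Fourier series. The
probabilistic route, also mentioned in \cite{Z}, couples two renewal
processes and estimates the moments of their meeting time
\cite{Pitman,Lindvall}; see \cite{Bolthausen,Berbee} for the link
between moments and mixing rates. For the Gaussian limit, \cite{Z}
quotes Theorem 18.6.3 of Ibragimov and Linnik \cite{IL}, which rests on
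Bernstein's blocks and on an approximation by observables of finite
range. Martingale approximation \cite{Gordin,Liverani} is an
alternative. It requires the martingale central limit theorem, a proof
that the increments are square integrable, and an identification of
their variance. Closest to our argument is the Lindeberg method of Rio
\cite{Rio} and of Dedecker and Rio \cite{DR00,DR08}, together with Jan's
work on characteristic functions \cite{Jan}. Those papers aim at rates
of convergence or invariance principles, and their estimates are
correspondingly finer. For instance, Theorems 2.2 and 2.3 of
\cite{DR08} use Gaussian smoothing and blocks of varying length.

Here we prove both halves of the theorem directly. For the first, we
show that once the distance to equilibrium has dropped to $1/4$ at a
single time, its partial sums $D_N$ obey $D_N\le\mathrm{const}+D_N/2$.
This replaces the covariance formula, Wiener's lemma, and any estimate
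of a coupling time. The conclusion is classical \cite{Feller,Pitman},
but we do not know an earlier occurrence of this argument. For the
second half, we borrow two ideas: following the characteristic function
one summand at a time, as in \cite{Billingsley,Jan}, and telescoping
the first-order term, as in \cite{Rio,DR00,DR08}. The simplification is
that all remaining error terms are handled by one application of
dominated convergence. No blocks, martingale approximation, ergodic
theorem, or previous central limit theorem are needed.

Section \ref{sec:model} recalls the model and its underlying Markov
chain. Section \ref{sec:corr} contains the two estimates on
correlations that we need. Section \ref{sec:limit} states the central
limit theorem and recovers in a few lines the other two limit theorems
of \cite{Z}. Section \ref{sec:concl} concludes. Appendices
\ref{app:mix}, \ref{app:cov}, and \ref{app:clt} contain the proof of
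the main theorem, and Appendix \ref{app:equiv} proves a complement.

\section{Definition of the model}
\label{sec:model}

Let $p$ be a probability distribution on $\{1,2,\ldots\}$ with tail
$Q(k):=\sum_{s>k}p(s)$ and finite mean $\mu=\sum_{k\ge0}Q(k)$. We call
$p$ \textit{aperiodic} if its support has greatest common divisor 1.
Take independent waiting times $S_1,S_2,\ldots$ such that
$\prob[S_1=s]=Q(s-1)/\mu$ for $s\ge1$ and $S_n$ has law $p$ for
$n\ge2$. Put $T_n:=S_1+\cdots+S_n$. The binary sequence
$X:=\{X_t\}_{t\ge1}$ is the indicator of the set $\{T_1,T_2,\ldots\}$.

As usual in renewal theory, we consider the time left until the next
symbol 1,
\begin{equation*}
R_t:=\min\{k\ge0:X_{t+k}=1\},
\end{equation*}
so that $X_t=1$ exactly when $R_t=0$. This variable counts down to zero
and is then reset by a fresh waiting time. Hence $\{R_t\}_{t\ge1}$ is an
irreducible Markov chain on $\{k\ge0:Q(k)>0\}$ with transition matrix
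\begin{equation*}
P(k,k-1)=1\quad(k\ge1),\qquad P(0,k)=p(k+1).
\end{equation*}
Its initial law $\nu(k):=Q(k)/\mu$ is invariant, since
$Q(k)=Q(k+1)+p(k+1)$. In particular $X$ is stationary. The return time
to 0 has law $p$, so the chain is aperiodic if and only if $p$ is.

We use one fact about Markov chains, the \textit{convergence theorem}
\cite[Theorem 1.8.3]{Norris}: an irreducible aperiodic transition matrix
$P$ on a countable set with an invariant probability $\nu$ satisfies
$\lim_{t\to\infty}P^t(j,k)=\nu(k)$ for all states $j$ and $k$. It
provides no rate and involves no second moment.

\section{Correlations}
\label{sec:corr}

Write $\F_a^b$ for the $\sigma$-field generated by the symbols $X_t$
with $a\le t\le b$. For $t\ge1$, the \textit{strong mixing coefficient}
is
\begin{equation*}
\alpha_t:=\sup\Big\{\big|\prob[A\cap B]-\prob[A]\,\prob[B]\big|:
m\ge1,\ A\in\F_1^m,\ B\in\F_{m+t}^\infty\Big\}.
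\end{equation*}
The first half of the main theorem is the following proposition, proved
in Appendix \ref{app:mix}. The proof exploits the fact that starting the
chain from $k$ instead of 0 merely delays it by $k$ steps.

\begin{proposition}
\label{prop:mix}
If $p$ is aperiodic, then $\alpha_t\to0$. If in addition
$\sum_{s\ge1}s^2p(s)<\infty$, then $\sum_{t\ge1}\alpha_t<\infty$.
\end{proposition}

To pass from events to observables, let $Y$ be a bounded real
$\F_1^\infty$-measurable variable, and for $m,k\ge1$ put
\begin{equation*}
\delta_m(Y):=\Ex\big[\,|Y-\Ex[Y|\F_1^m]|\,\big],\qquad
\theta_k(Y):=\delta_{\lceil k/2\rceil}(Y)+8\alpha_{\lceil k/2\rceil}.
\end{equation*}
We always have $\delta_m(Y)\to0$, because functions of finitely many
symbols are dense in $L^1(\F_1^\infty)$. Thus $\theta_k(Y)\to0$ whenever
$\alpha_t\to0$. We write $\cov[Y,W]:=\Ex[YW]-\Ex[Y]\,\Ex[W]$ also for
complex $W$. The next lemma is a form of the classical covariance
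inequality for bounded mixing variables \cite{IL}. Its proof is in
Appendix \ref{app:cov}.

\begin{lemma}
\label{lem:cov}
Let $k\ge1$, let $Y$ be real and $\F_1^\infty$-measurable, and let $W$
be complex and $\F_{k+1}^\infty$-measurable. If $|Y|\le1$ and $|W|\le1$,
then $|\cov[Y,W]|\le\theta_k(Y)$.
\end{lemma}

Lemma 4.2 of \cite{Z} also expresses the moment condition through the
autocovariance $\rho_t:=\cov[X_1,X_{t+1}]$. Our proof of the central
limit theorem does not pass through this reformulation. So that every
form of the hypothesis is covered, we deduce it from Proposition
\ref{prop:mix} in Appendix \ref{app:equiv}.

\begin{corollary}
\label{cor:equiv}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $p$ is aperiodic and $\sum_{s\ge1}s^2p(s)<\infty$;
\item $\sum_{t\ge1}\alpha_t<\infty$;
\item $\sum_{t\ge0}|\rho_t|<\infty$;
\item $\sum_{t\ge1}t|\rho_t-\rho_{t-1}|<\infty$.
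\end{enumerate}
When they hold, $\sum_{s\ge1}s^2p(s)=\mu+2\mu^3\sum_{t\ge0}\rho_t$.
\end{corollary}

\section{Limit theorems}
\label{sec:limit}

\subsection{Empirical means}

An \textit{observable} is a real function $G$ on the set of binary
sequences that is measurable for the cylinder $\sigma$-field. It defines
the stationary sequence
\begin{equation*}
Z_n:=G(X_{n+1},X_{n+2},\ldots),\qquad n\ge0.
\end{equation*}
We can now state the main theorem.

\begin{theorem}
\label{th:clt}
Suppose that $\sum_{t\ge1}\alpha_t<\infty$, as is the case when $p$ is
aperiodic and $\sum_{s\ge1}s^2p(s)<\infty$. Let $G$ be a bounded
observable with $\sum_{m\ge1}\delta_m(Z_0)<\infty$. Then the series
\begin{equation*}
v:=\cov[Z_0,Z_0]+2\sum_{k\ge1}\cov[Z_0,Z_k]
\end{equation*}
converges absolutely, $v\ge0$, and
$t^{-1/2}\sum_{n=0}^{t-1}(Z_n-\Ex[Z_0])$ converges in distribution to
the centered Gaussian law of variance $v$. In particular, if $v\ne0$,
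then for every real $z$
\begin{equation*}
\lim_{t\to\infty}\prob\Bigg[\frac{1}{\sqrt{vt}}\sum_{n=0}^{t-1}
\big(Z_n-\Ex[Z_0]\big)\le z\Bigg]
=\frac{1}{\sqrt{2\pi}}\int_{-\infty}^ze^{-\zeta^2/2}\,d\zeta.
\end{equation*}
\end{theorem}

The proof, in Appendix \ref{app:clt}, shows that adding one centered
summand multiplies the characteristic function at $\lambda$ by
$1-v\lambda^2/2$, up to an additive error $o(\lambda^2)$. We add the new
summand at the beginning of the sum. Since $Z_k,Z_{k+1},\ldots$ are all
$\F_{k+1}^\infty$-measurable, Lemma \ref{lem:cov} then applies directly,
and observables of infinite range need no separate treatment.

The law of large numbers \cite[Theorem 4.2]{Z} follows from the same two
estimates. Let $p$ be aperiodic and let $Y$ be the indicator of a
shift-invariant event. Then $Y$ is $\F_{k+1}^\infty$-measurable for every
$k$, so $\cov[Y,Y]\le\theta_k(Y)\to0$. Thus $X$ is ergodic, and
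Birkhoff's theorem gives $t^{-1}\sum_{n<t}Z_n\to\Ex[Z_0]$ almost surely
and in mean whenever $\Ex[|Z_0|]<\infty$.

\subsection{Asymptotic equipartition property}

The remaining limit theorem \cite[Theorem 4.1]{Z} needs neither mixing
nor aperiodicity. Let $\pi_t$ be the law of $(X_1,\ldots,X_t)$ and put
$L_t:=-\ln\pi_t(X_1,\ldots,X_t)$. The string $(X_1,\ldots,X_{T_n})$
records exactly $S_1,\ldots,S_n$, whence
\begin{equation*}
L_{T_n}=-\ln\nu(S_1-1)-\sum_{j=2}^n\ln p(S_j).
\end{equation*}
The strong law for i.i.d.\ variables gives $T_n/n\to\mu$ and
$L_{T_n}/n\to\mathcal{H}(p):=-\sum_sp(s)\ln p(s)$ almost surely. Since
$L_t$ is non-negative and non-decreasing, $L_t/t$ lies between
$L_{T_n}/T_{n+1}$ and $L_{T_{n+1}}/T_n$ when $T_n\le t<T_{n+1}$.
Therefore $L_t/t\to\mathcal{H}(p)/\mu$ almost surely.

\section{Conclusions}
\label{sec:concl}

The central limit theorem for renewal binary sequences reduces to the
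two recursions (\ref{eq:self}) and (\ref{eq:rec}) below. The renewal
structure enters only the first, where the second moment appears as the
total cost $\sum_kkQ(k)$ of the delays. The second uses only
stationarity and Lemma \ref{lem:cov}, so it applies to any stationary
sequence with summable mixing coefficients. Like the theorem of
\cite{Z}, and unlike \cite{Jan,DR08}, the result comes with no rate of
convergence. This is what allows dominated convergence to replace the
finer estimates of those papers.

\appendix

\section{Proof of Proposition \ref{prop:mix}}
\label{app:mix}

Let $\|\cdot\|$ be the total variation norm, that is, half the $\ell^1$
norm. Put $d_t:=\|P^t(0,\cdot)-\nu\|$ for $t\ge0$ and $d_t:=1$ for
$t<0$. The chain goes from $k$ to 0 in exactly $k$ steps, so for every
state $k$ and every $t\ge0$
\begin{equation}
\|P^t(k,\cdot)-\nu\|\le d_{t-k}.
\label{eq:delay}
\end{equation}
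If $B\in\F_{m+t}^\infty$, then the Markov property and (\ref{eq:delay})
give $|\prob[B|R_1,\ldots,R_m]-\prob[B]|\le d_{t-R_m}$. Integrating over
$A\in\F_1^m$, we get
\begin{equation}
\alpha_t\le\sum_k\nu(k)\,d_{t-k}.
\label{eq:alpha}
\end{equation}
Invariance gives $\nu(0)P^t(0,k)\le\nu(k)$, that is, $P^t(0,k)\le Q(k)$.
As also $\nu(k)\le Q(k)$,
\begin{equation}
|P^t(0,k)-\nu(k)|\le Q(k).
\label{eq:dom}
\end{equation}
The convergence theorem and dominated convergence now yield $d_t\to0$,
and then $\alpha_t\to0$ by (\ref{eq:alpha}).

Assume next that $b:=\sum_kkQ(k)=\frac12\sum_ss(s-1)p(s)$ is finite. Fix
$n$ with $d_n\le1/4$ and put $w(k):=|P^n(0,k)-\nu(k)|$. Then
$\sum_kw(k)\le1/2$, and $\sum_kkw(k)\le b$ by (\ref{eq:dom}). Since
$\nu P^t=\nu$ and $P^n(0,\cdot)-\nu$ has total mass zero,
\begin{equation*}
P^{n+t}(0,\cdot)-\nu=\sum_k\big[P^n(0,k)-\nu(k)\big]\big[P^t(k,\cdot)-\nu\big].
\end{equation*}
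Taking norms and using (\ref{eq:delay}), we obtain for $t\ge0$
\begin{equation}
d_{n+t}\le\sum_kw(k)\,d_{t-k}.
\label{eq:self}
\end{equation}
Let $D_N:=\sum_{t=0}^{N-1}d_t$ and note that
$\sum_{t=0}^{N-1}d_{t-k}\le k+D_N$. Summing (\ref{eq:self}) gives
\begin{equation*}
D_N\le n+\sum_{t=0}^{N-1}d_{n+t}\le n+\sum_kw(k)(k+D_N)\le n+b+\frac{D_N}{2}.
\end{equation*}
Hence $D_N\le2(n+b)$ for all $N$, and (\ref{eq:alpha}) shows that
$\sum_{t\ge1}\alpha_t\le b/\mu+2(n+b)$. \qed

\section{Proof of Lemma \ref{lem:cov}}
\label{app:cov}

Put $m:=\lceil k/2\rceil$ and $U:=\Ex[Y|\F_1^m]$. Since $Y-U$ is
centered, $|\cov[Y-U,W]|\le\delta_m(Y)$. Let $V$ be the real or the
imaginary part of $W$. It is $\F_{2m}^\infty$-measurable because
$2m\le k+1$. Writing $U=-1+\int_{-1}^1\mathbf{1}_{\{U>x\}}\,dx$, and
likewise for $V$, we find
\begin{equation*}
|\cov[U,V]|\le\int_{-1}^1\!\int_{-1}^1
\big|\cov[\mathbf{1}_{\{U>x\}},\mathbf{1}_{\{V>y\}}]\big|\,dx\,dy\le4\alpha_m.
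\end{equation*}
Thus $|\cov[U,W]|\le8\alpha_m$, and the lemma follows. \qed

\section{Proof of Theorem \ref{th:clt}}
\label{app:clt}

That the conditions on $p$ imply $\sum_t\alpha_t<\infty$ is Proposition
\ref{prop:mix}. After centering and rescaling $G$, we may assume that
$\Ex[Z_0]=0$ and $|G|\le1$. The hypotheses say that the numbers
$\theta_k:=\theta_k(Z_0)$ are summable. Put $\gamma_k:=\Ex[Z_0Z_k]$.
Lemma \ref{lem:cov} gives $|\gamma_k|\le\theta_k$ for $k\ge1$, so the
series $v$ converges absolutely.

Let $\varphi_n(\lambda):=\Ex[e^{\ii\lambda(Z_0+\cdots+Z_{n-1})}]$, with
$\varphi_0:=1$. For $n\ge0$ and $0<|\lambda|\le1$ define $r_n(\lambda)$
by
\begin{equation}
\varphi_{n+1}(\lambda)=\Big(1-\frac{v\lambda^2}{2}\Big)\varphi_n(\lambda)
+\lambda^2r_n(\lambda).
\label{eq:rec}
\end{equation}
We claim that \textit{$r_n(\lambda)$ is bounded, and tends to zero as
$n\to\infty$ and $\lambda\to0$ jointly.}

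To prove the claim, put $W_k:=e^{\ii\lambda(Z_k+\cdots+Z_n)}$ for
$1\le k\le n$ and $W_k:=1$ for $k>n$. Then $W_k$ is
$\F_{k+1}^\infty$-measurable, $|W_k-W_{k+1}|\le|\lambda|$, and
$\Ex[W_1]=\varphi_n$ by stationarity. Set
\begin{equation*}
a_0:=\Ex[Z_0^2W_1],\qquad
a_k:=\Ex\bigg[Z_0\,\frac{W_k-W_{k+1}}{\ii\lambda}\bigg]\quad(k\ge1).
\end{equation*}
Because $\Ex[Z_0]=0$, telescoping gives
$\Ex[Z_0W_1]=\ii\lambda\sum_{k\ge1}a_k$. Expanding $e^{\ii\lambda Z_0}$
to second order, we therefore have
\begin{equation*}
\varphi_{n+1}-\varphi_n=\Ex\big[(e^{\ii\lambda Z_0}-1)W_1\big]
=-\frac{\lambda^2}{2}\Big(a_0+2\sum_{k\ge1}a_k\Big)+\eta,
\qquad|\eta|\le\frac{|\lambda|^3}{6}.
\end{equation*}
Comparison with (\ref{eq:rec}) yields
\begin{equation}
|r_n(\lambda)|\le\frac{|\lambda|}{6}+\sum_{k\ge0}|a_k-\gamma_k\varphi_n|.
\label{eq:r}
\end{equation}
The term $k=0$ is at most 2. For $k\ge1$ the $k$th term is at most
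$2\theta_k$, since $|a_k|\le\theta_k$ by Lemma \ref{lem:cov}. So
$r_n(\lambda)$ is bounded, and by dominated convergence it remains to
show that each term of (\ref{eq:r}) tends to zero.

Fix $k\ge0$ and let $n\ge k$. If $k\ge1$, then
$(W_k-W_{k+1})/(\ii\lambda)=W_{k+1}(e^{\ii\lambda Z_k}-1)/(\ii\lambda)$
is within $|\lambda|$ of $Z_kW_{k+1}$, which is within $k|\lambda|$ of
$Z_kW_1$. Hence $|a_k-\Ex[Z_0Z_kW_1]|\le(k+1)|\lambda|$, and this is
trivially true for $k=0$. For every $j\ge1$ we have
$|W_1-W_j|\le j|\lambda|$, so Lemma \ref{lem:cov} applied to $Z_0Z_k$
and $W_j$ gives
\begin{equation*}
|a_k-\gamma_k\varphi_n|\le(k+1)|\lambda|+\big|\cov[Z_0Z_k,W_1]\big|
\le(k+1+2j)|\lambda|+\theta_j(Z_0Z_k).
\end{equation*}
The right-hand side does not depend on $n$. Letting $\lambda\to0$ and
then $j\to\infty$ proves the claim.

Finally, fix a real $u\ne0$, and for integers $t\ge u^2$ take
$\lambda:=u/\sqrt t$. We have $|1-v\lambda^2/2|^j\le e^{|v|u^2/2}$ for
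$0\le j\le t$. Iterating (\ref{eq:rec}) from $\varphi_0=1$ thus gives
\begin{equation*}
\bigg|\varphi_t\Big(\frac{u}{\sqrt t}\Big)-\Big(1-\frac{vu^2}{2t}\Big)^t\bigg|
\le u^2e^{|v|u^2/2}\cdot\frac1t\sum_{n=0}^{t-1}\Big|r_n\Big(\frac{u}{\sqrt t}\Big)\Big|.
\end{equation*}
By the claim, the terms with $n<\sqrt t$ are bounded and the others tend
to zero uniformly, so the average tends to zero. Hence
$\varphi_t(u/\sqrt t)\to e^{-vu^2/2}$, and $|\varphi_t|\le1$ forces
$v\ge0$. By L\'evy's continuity theorem, pointwise convergence of
characteristic functions to a characteristic function implies
convergence in distribution. This completes the proof. \qed

\section{Proof of Corollary \ref{cor:equiv}}
\label{app:equiv}

Proposition \ref{prop:mix} gives $(i)\Rightarrow(ii)$, and the bound
$|\rho_t|\le\alpha_t$ for $t\ge1$ gives $(ii)\Rightarrow(iii)$. Put
$u_t:=P^t(0,0)=1/\mu+\mu\rho_t$ and $q(z):=\sum_{k\ge0}Q(k)z^k$ for
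$0\le z<1$. The identity $(\nu P^t)(0)=\nu(0)$ reads
\begin{equation}
\sum_{k=0}^tQ(k)u_{t-k}=1,\qquad\text{so that}\qquad
q(z)\sum_{t\ge0}u_tz^t=\frac{1}{1-z}.
\label{eq:gf}
\end{equation}

Assume $(iii)$. Then $u_t\to1/\mu>0$, so $p$ is aperiodic. Moreover,
(\ref{eq:gf}) can be rearranged as
\begin{equation*}
\sum_{k\ge0}Q(k)\,\frac{1-z^k}{1-z}=\mu^2q(z)\sum_{t\ge0}\rho_tz^t.
\end{equation*}
Letting $z\uparrow1$ gives $\sum_kkQ(k)=\mu^3\sum_{t\ge0}\rho_t<\infty$.
This proves $(i)$ and the formula for the second moment.

Assume $(i)$ and $(iii)$. By (\ref{eq:gf}),
$g(z):=1/q(z)=1+\mu\sum_{t\ge1}(\rho_t-\rho_{t-1})z^t$. As in \cite{Z},
we differentiate: $g'=-g^2q'$. The coefficients of $g$ are absolutely
summable by $(iii)$, and those of $q'$ by $(i)$. Hence so are those of
$g'$, which is $(iv)$.

Assume $(iv)$. Then $u_t$ converges, and dominated convergence in the
first identity of (\ref{eq:gf}) shows that the limit is $1/\mu$. Thus
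$\rho_t\to0$ and $|\rho_t|\le\sum_{s>t}|\rho_s-\rho_{s-1}|$. Summing
over $t$ gives $(iii)$. \qed

\end{document}
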